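# Optimal Scenario Probabilities in Self-Similar Analysis of Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-similar analysis turns a data base of $N+1$ values into a spectrum of forecasts, the scenario of order $k$ using the last $k+1$ values. We determine how well such scenarios can be weighted when only the data base is available. Under logarithmic loss, excess losses $r_j$ relative to the scenarios can be guaranteed, for all scenarios of given orders and all time series, if and only if a nested root of the numbers $e^{-r_j}$ does not exceed one. The optimal probabilities are explicit. The same criterion is sufficient, and asymptotically necessary, for the squared error. For a full tower of $N$ scenarios, the excess logarithmic loss can be held to $\omega_N/(N-k+1)$ for all $k$ at once, and the least such constant is $\omega_N=\ln N+\ln\ln N-\ln\ln\ln N+o(1)$.

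## I. Introduction

There is seldom only one way of continuing a time series. Different models, or one model fitted to stretches of different length, give different forecasts, and it has long been known that it pays to average them [1]. The weights are hardest to choose for series, such as market prices, that pass through bubbles and crashes and for which no stochastic model can be trusted.

In the self-similar analysis of time series [2], a data base of $N+1$ values gives rise to $N$ forecasts, called scenarios. The scenario of order $k$ is a nested exponential built from the last $k+1$ values. Yukalov and Gluzman [3] made this analysis statistical by giving each scenario a probability inversely proportional to the modulus of its local multiplier, which measures its instability. Weights of this kind were developed further in Refs. [4–7]. They rest on an analogy with statistical mechanics and, to our knowledge, no bound on the error of the resulting forecast has been proved. One would like to know whether any probabilities make the average nearly as accurate as the best scenario, and which probabilities do this best.

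When the whole history is available, the question is answered by prediction with expert advice [8–10]. That theory also treats unequal guarantees for different experts [11] and experts that arrive at different times [12]. When only a finite data base is available, the standard device is to average an on-line procedure over its starting time [13]. With it, Han, Jana, and Wu [14] bounded the prediction risk for Markov sources of a common order. Han, Jiang, and Wu [15] allowed general stationary sources at the price of a memory term, which need not vanish for orders proportional to $N$. For arbitrary sequences and bounded linear losses, Schneider and Vodrahalli [16] found the optimal order $\sqrt{(\ln K)/M}$ of the excess loss when $K$ experts are all observed over the last $M$ steps.

Self-similar scenarios are not observed over a common period. A scenario of order $k$ can be tested inside the data base only $N-k$ times, and the highest one cannot be tested at all. A method based on a common record must therefore discard the high orders or give up learning which scenario is best.

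Here we solve the weighting problem for scenarios of unequal orders. Theorem 1 gives scenario probabilities whose loss is bounded on every time series. Theorem 2 shows that, for logarithmic loss, these bounds are exactly the best possible, for every finite $N$ and every list of orders. Theorem 3 shows that, for the squared error, they are optimal up to a factor tending to one and a negligible additive term, once the top $O(\ln N)$ orders are set aside. We borrow the mixing of two forecasts from Vovk [8,9], the averaging over starting times from Refs. [13,14,16], and the idea of a cascade of pairwise mixtures from context-tree weighting [17]. The new ingredients are a lossless passage between records of different lengths and the matching lower bounds.

Optimality always refers to the worst case over scenarios of the given orders. Particular scenarios on a particular series may do better than the bounds.

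## II. Optimal Weighting of the Data Tower

Let $x_0,x_1,\ldots$ be a time series. Following Ref. [3], at time $t$ we consider the *data tower*

$$
\Phi_k(t)=(x_{t-k},\ldots,x_t)\qquad(k=0,1,\ldots,N),
$$

whose last member $\Phi_N(t)$ is the *data base*. A *rule of order $k$* is a measurable function, the same at all times, that converts $\Phi_k(t)$ into a forecast of $x_{t+1}$. It is then also a rule of every higher order. The *scenarios* $f_1,\ldots,f_K$ are arbitrary rules of orders $k_1\le\cdots\le k_K\le N$. Their *record lengths* are

$$
n_j=N-k_j+1,\qquad n_1\ge\cdots\ge n_K\ge1 .
$$

The case of Ref. [3] is $K=N$ and $k_j=j$.

We use two losses.

- For the *logarithmic loss*, a forecast is a strictly positive probability density $f$ with respect to a fixed measure, $\ell_t(f)=-\ln f(x_{t+1})$, and we put $\eta=1$. The series need not be bounded.
- For the *quadratic loss*, values and forecasts lie in $[0,1]$, $\ell_t(f)=(x_{t+1}-f)^2$, and we put $\eta=2$. Other intervals are handled by rescaling. Clipping a forecast to the interval can only reduce its loss.

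The nested exponentials of Ref. [3] are homogeneous of degree one in the data, so they may be regarded as forecasts of the ratio $x_{t+1}/x_t$ from earlier ratios. Passing to ratios lowers $N$ and all $k_j$ by one and leaves the $n_j$ unchanged. Hence, wherever boundedness or stationarity is required below, it is enough that the ratios have this property.

Both losses are convex in the forecast. In addition, for any two forecasts $f,g$ and any $u\in[0,1]$, there is a convex combination $[f,g]_u$ of them such that, whatever the outcome,

$$
e^{-\eta\ell_t([f,g]_u)}\ge(1-u)e^{-\eta\ell_t(f)}+u\,e^{-\eta\ell_t(g)} . \tag{1}
$$

For the logarithmic loss, $[f,g]_u=(1-u)f+ug$. For the quadratic loss, inequality (1) is Vovk's result [9], with

$$
[f,g]_u=\frac12+\frac14\ln
\frac{(1-u)e^{-2(1-f)^2}+ue^{-2(1-g)^2}}{(1-u)e^{-2f^2}+ue^{-2g^2}} .
$$

This number lies between $f$ and $g$, since the fraction is monotone in $u$.

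A rule $F$ of order $N$ *guarantees* the vector $r=(r_1,\ldots,r_K)$ if, for every time series and every $j$,

$$
\limsup_{T\to\infty}\frac1T\sum_{t=N}^{N+T-1}\big[\ell_t(F)-\ell_t(f_j)\big]\le r_j . \tag{2}
$$

Our problem is to find all vectors that can be guaranteed whatever the scenarios are. The answer involves the *nested root*

$$
z_j=e^{-\eta r_j},\qquad R_1=z_1,\qquad
R_j=\left(R_{j-1}^{\,n_j}+z_j^{\,n_j}\right)^{1/n_j}. \tag{3}
$$

We call $r$ *admissible* if $R_K\le1$.

It is useful to parametrize the boundary of the admissible set. For $\lambda_1=1$ and $\lambda_2,\ldots,\lambda_K\in(0,1)$, put

$$
\rho_j=\frac1{n_j}\ln\frac1{\lambda_j}+\sum_{l>j}\frac1{n_l}\ln\frac1{1-\lambda_l}. \tag{4}
$$

The vector $r=\rho/\eta$ has $R_j=\prod_{l>j}(1-\lambda_l)^{1/n_l}$, so that $R_K=1$. Conversely, given any $r$, choose $\lambda_j=(z_j/R_j)^{n_j}$. Then $1-\lambda_j=(R_{j-1}/R_j)^{n_j}$ for $j\ge2$, the sum in Eq. (4) telescopes, and

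$$
\rho_j=\eta r_j+\ln R_K . \tag{5}
$$

We now construct the scenario probabilities for given $\lambda_j$. Stage $j$ produces $n_j$ rules $G_{j,1},\ldots,G_{j,n_j}$. Each is a convex combination of $f_1,\ldots,f_j$, and $G_{j,i}$ has order $k_j+i-1$. We start with $G_{1,i}=f_1$.

For $j\ge2$, let $d=n_{j-1}-n_j=k_j-k_{j-1}$. First compress the $n_{j-1}$ rules of the preceding stage into $n_j$ rules,

$$
A_{j,i}=\frac1{n_{j-1}}\Big(n_j\,G_{j-1,i+d}+\sum_{s=1}^{d}G_{j-1,s}\Big)
\qquad(i=1,\ldots,n_j). \tag{6}
$$

The order of $A_{j,i}$ is $k_{j-1}+i+d-1=k_j+i-1$. Then mix in the new scenario,

$$
G_{j,i}=[A_{j,i},f_j]_{u_{j,i}}, \tag{7}
$$

with weights given by $u_{j,1}(t)=\lambda_j$ and

$$
u_{j,i+1}(t+1)=\frac{u_{j,i}(t)\,e^{-\eta\ell_t(f_j)}}
{(1-u_{j,i}(t))\,e^{-\eta\ell_t(A_{j,i})}+u_{j,i}(t)\,e^{-\eta\ell_t(f_j)}} . \tag{8}
$$

By induction on $i$, the weight $u_{j,i}(t)$ lies in $(0,1)$ and is a time-independent function of $x_{t-k_j-i+1},\ldots,x_t$. Thus $G_{j,i}$ has the stated order. The weight $u_{j,n_j+1}$ is needed only in the proof.

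The *average forecast* is

$$
F=\frac1{n_K}\sum_{i=1}^{n_K}G_{K,i}=\sum_{j=1}^Kp_jf_j . \tag{9}
$$

It has order $N$. The coefficients $p_j$, obtained by expanding Eqs. (6) and (7), are nonnegative, sum to one, and depend only on the data base. These are our *scenario probabilities*. Advancing the construction by one time step takes $O(n_1+\cdots+n_K)$ operations.

**Theorem 1.** *For either loss, any scenarios, any time series, and all $j$ and $T$, the forecast (9) satisfies*

$$
\sum_{t=N}^{N+T-1}\big[\ell_t(F)-\ell_t(f_j)\big]\le \frac{T\rho_j}{\eta}+C, \tag{10}
$$

*where $C$ is independent of $T$ and depends on the series only through $\Phi_N(N)$. Hence every admissible vector can be guaranteed. If the series is stationary and the scenario losses are integrable, then each single forecast satisfies* $\mathbf E[\ell_t(F)-\ell_t(f_j)]\le\rho_j/\eta$.

*Proof.* Let

$$
\Lambda_j(t)=\frac1{n_j}\sum_{i=1}^{n_j}\ell_t(G_{j,i}).
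$$

Then $\Lambda_1(t)=\ell_t(f_1)$, and $\ell_t(F)\le\Lambda_K(t)$ by convexity. When Eq. (6) is averaged over $i$, every $G_{j-1,s}$ receives the same weight $1/n_{j-1}$. So convexity also shows that the compression loses nothing:

$$
\frac1{n_j}\sum_{i=1}^{n_j}\ell_t(A_{j,i})\le\Lambda_{j-1}(t). \tag{11}
$$

By inequality (1), $e^{-\eta\ell_t(G_{j,i})}$ is at least the denominator in Eq. (8). Therefore

$$
\eta[\ell_t(G_{j,i})-\ell_t(f_j)]\le\ln\frac{u_{j,i+1}(t+1)}{u_{j,i}(t)},\qquad
\eta[\ell_t(G_{j,i})-\ell_t(A_{j,i})]\le\ln\frac{1-u_{j,i+1}(t+1)}{1-u_{j,i}(t)} . \tag{12}
$$

Sum these inequalities over $1\le i\le n_j$ and $N\le t<N+T$. The right-hand sides telescope along the lines $t-i=\mathrm{const}$. The surviving numerators are at most one, and the surviving denominators have $i=1$ or $t=N$. Dividing by $n_j$ and using inequality (11), we get

$$
\eta\sum_t[\Lambda_j(t)-\ell_t(f_j)]\le\frac T{n_j}\ln\frac1{\lambda_j}+C_j,\qquad
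\eta\sum_t[\Lambda_j(t)-\Lambda_{j-1}(t)]\le\frac T{n_j}\ln\frac1{1-\lambda_j}+C_j',
$$

where $C_j,C_j'$ are determined by the weights at $t=N$. Add the first inequality for stage $j$, which is trivial when $j=1$, to the second inequalities for stages $j+1,\ldots,K$. This gives the bound (10), and Eq. (5) gives the claim about admissible vectors.

In the stationary case, the loss of any convex combination of scenarios is integrable. For the logarithmic loss it lies between the smallest and largest scenario losses, and for the quadratic loss it is bounded. By Eq. (8), $\ln[u_{j,i}/(1-u_{j,i})]$ is a constant plus a finite linear combination of such losses. Hence $\ln u_{j,i}$ and $\ln(1-u_{j,i})$ are integrable, with means independent of $t$. Taking expectations in inequalities (12) and summing over $i$ alone gives the same estimates with $T=1$ and without the constants. ∎

We next show that no other rule does better, even if it is not an average of the scenarios.

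**Theorem 2.** *Let the loss be logarithmic and let $r$ be inadmissible. Then there are scenarios of orders $k_1,\ldots,k_K$, on a finite set of values, with the following property. For every rule $F$ of order $N$, there are an index $j$ and a stationary series for which* $\mathbf E[\ell_t(F)-\ell_t(f_j)]>r_j$. *In particular, no rule guarantees $r$.*

*Proof.* The last sentence follows from the preceding one by Fatou's lemma, because on a finite set of values the losses are bounded.

Choose $\lambda_j$ as for Eq. (5). Let $B_1=1,B_2,\ldots,B_K$ be independent bits with $\mathbf P(B_j=1)=\lambda_j$, and let $J=\max\{j:B_j=1\}$. Put

$$
W_j=\mathbf P(J\le j)=\prod_{l>j}(1-\lambda_l),\qquad
w_j=\mathbf P(J=j)=\lambda_jW_j,\qquad S_j=W_jh(\lambda_j),
$$

where $h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$. Since $W_{j-1}=(1-\lambda_j)W_j$, Eq. (4) gives $\sum_jw_j\rho_j=\sum_jS_j/n_j$. By Eq. (5), inadmissibility means that

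$$
\eta\sum_jw_jr_j<\sum_{j=2}^K\frac{S_j}{n_j}. \tag{13}
$$

It suffices to construct scenarios and a series, stationary given each value of $J$, such that every rule $F$ has

$$
\mathbf E[\ell_N(F)-\ell_N(f_J)]>\sum_jw_jr_j . \tag{14}
$$

As in other lower bounds for short-memory prediction [18], the relevant part of the data base will look like pure noise. The series has one *channel* for each $l=2,\ldots,K$, and the channels are independent. Channel $l$ consists of three sequences, indexed by all integer times:

- a clock that counts time modulo $n_l$, with a uniformly random phase;
- independent keys $\alpha_l(t)$, uniform on $\{1,\ldots,Q\}$;
- replies $\beta_l(t)$, where $\beta_l(t+1)=\alpha_l(t-k_l)$ if $B_l=1$ and the clock reads zero at time $t$, and $\beta_l(t+1)$ is a fresh uniform symbol otherwise.

The value $x_t$ encodes the clocks, keys, and replies at time $t$.

Write $X=(x_0,\ldots,x_N)$. If clock $l$ does not read zero at time $N$, the next reply in that channel is uniform. If it does, its earlier zeros occur at times $t\le N-n_l=k_l-1$. The keys used at those times are attached to distinct negative times and lie outside $X$. All keys and replies of this channel in $X$ are then independent and uniform whatever $B_l$ is, so $X$ carries no information about $B_l$.

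The event $J=j$ fixes $B_j=1$ and $B_l=0$ for $l>j$, and says nothing about the lower bits. Thus, given $X$ and $J=j$, the next replies in different channels are independent. A channel whose clock reads zero copies its key with probability $\lambda_l$, $1$, or $0$, according as $l<j$, $l=j$, or $l>j$, and otherwise gives a uniform reply. This conditional law uses only $x_N$ and the values $x_{N-k_l}$ with $l\le j$. It is therefore a rule of order $k_j$, and we take it as $f_j$. Given $X$ alone, the copying probability is always $\lambda_l$.

The expected loss of any rule is at least the conditional entropy $H(x_{N+1}\mid X)$ [19]. Let $s(v)$ be the entropy of a reply that copies a known key with probability $v$ and is otherwise uniform. Clock $l$ reads zero with probability $1/n_l$, so

$$
\begin{aligned}
\mathbf E[\ell_N(F)-\ell_N(f_J)]&\ge H(x_{N+1}\mid X)-H(x_{N+1}\mid X,J)\\
&=\sum_{l=2}^K\frac{W_l}{n_l}\big[s(\lambda_l)-\lambda_ls(1)-(1-\lambda_l)s(0)\big].
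\end{aligned}
$$

The bracket is the mutual information between $B_l$ and the reply, given the key. Comparing the reply with the key recovers $B_l$ with error probability at most $1/Q$. Hence the bracket tends to $h(\lambda_l)$ as $Q\to\infty$, and inequality (13) gives (14) for large $Q$, with a margin independent of $F$.

Finally, make the scenarios strictly positive by mixing them with the uniform law, with weight $\zeta$. This raises their losses by at most $-\ln(1-\zeta)$, which preserves (14) for small $\zeta$. ∎

For the quadratic loss, one forecast can cost only a bounded amount, so the hidden information must be released gradually.

**Theorem 3.** *For every $0<\varepsilon\le1$ there is a constant $C_\varepsilon$ with the following property. Let the loss be quadratic, $2\le K\le N$, and $n_K\ge C_\varepsilon\ln N$. If the vector*

$$
r_j'=(1+\varepsilon)r_j+N^{-2}
$$

*is inadmissible, then the conclusion of Theorem 2 holds for $r$.*

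*Proof.* Define $\lambda_j,B_j,J,w_j,S_j$ as before, but from $r'$. Then inequality (13) holds for $r'$ with $\eta=2$, and we again have to prove (14). Choose $\gamma\in(0,1/10)$ and $L$ so that

$$
\frac{(1-\gamma)(1-4\gamma^2)}{(1+\gamma)^2}\ge\frac1{1+\varepsilon},\qquad
L=\lceil18\gamma^{-2}\ln N\rceil ,
$$

and choose $C_\varepsilon$ so that $n_K\ge8L/\gamma^2$.

*Groups.* Divide the indices $2,\ldots,K$ into the nonempty groups

$$
\Gamma_c=\{j\ge2:(1+\gamma)^c\le n_j<(1+\gamma)^{c+1}\},
$$

with integer $c$. Each group consists of consecutive indices. Let $\kappa_c$ be the least order in $\Gamma_c$, and put $P_c=N-\kappa_c+1+L$. Using $L\le\gamma n_K$ and summing a geometric series, we find

$$
P_c\le(1+\gamma)^2n_j\quad(j\in\Gamma_c),\qquad
\sum_c\frac{2L}{P_c}\le\frac{8L}{\gamma n_K}\le\gamma . \tag{15}
$$

Let $J_c$ be the largest $j\in\Gamma_c$ with $B_j=1$, or zero if there is none. These variables are independent. With $V_c=\mathbf P(J\le\max\Gamma_c)$, the chain rule for entropy gives

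$$
V_cH(J_c)=\sum_{j\in\Gamma_c}S_j . \tag{16}
$$

*The series.* Each group has an independent clock of period $P_c$ with a uniform phase. The first $L$ times of each period form an *episode*. For every episode, draw a fresh table of independent fair signs $\sigma_{j,i}=\pm1$, where $j\in\Gamma_c$ and $1\le i\le L$, and put $\sigma_{0,i}=0$.

Given all these variables, generate independent bits $b_t$ as follows. If $t$ is the $i$th time of an episode of group $c$ and belongs to no other episode, call it *active* for $c$, and let $b_{t+1}=1$ with probability

$$
\theta_i=\tfrac12+\gamma\sigma_{J_c,i}.
$$

At all other times, $b_{t+1}$ is fair.

The value $x_t\in[0,1]$ differs from $b_t$ by at most $\zeta$. This small difference encodes the clocks, the last $L$ bits, and, for each $c$, the table of the episode of group $c$ containing time $t+\kappa_c$, if there is one. Finitely many values suffice, and the series is stationary given $J$. Replacing $x_{N+1}$ by $b_{N+1}$ changes a difference of two losses by at most $2\zeta$.

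*The scenarios.* Put $f_j=\mathbf E[b_{N+1}\mid X,J=j]$ and $\bar f=\mathbf E[b_{N+1}\mid X]$. If time $N$ is not active, all of these equal $1/2$.

Suppose that $N$ is active for $c$ and is the $i$th time of its episode. The preceding episode of this group ends no later than $N-P_c+L-1$. Its table is therefore last displayed no later than $N-P_c+L-1-\kappa_c=-2$. Since the tables of earlier episodes are hidden, their bits are independent and fair whatever $J_c$ is. The tables of later episodes and the data of other groups are independent of the current episode and of $J_c$, given the clocks.

Consequently, the conditional law of $J_c$ given $X$ depends only on the clocks, the current table, and the bits already produced in the current episode. All of these can be read from $x_N$ and $x_{N-\kappa_c}$, so $\bar f$ is a function of these two values. Furthermore,

$$
f_j=\begin{cases}
1/2,& j<\min\Gamma_c,\\
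1/2+\gamma\sigma_{j,i},& j\in\Gamma_c,\\
\bar f,& j>\max\Gamma_c .
\end{cases} \tag{17}
$$

In the last case, the event $J=j$ concerns only other groups. In the last two cases $k_j\ge\kappa_c$, so $f_j$ is a rule of order $k_j$.

*One episode.* Consider an episode of group $c$ that meets no other episode. Let $\bar\theta_i$ be the conditional mean of $\theta_i$ given the table and the first $i-1$ bits. By Taylor's formula, the relative entropy between Bernoulli laws with parameters $\theta,\bar\theta\in[\frac12-\gamma,\frac12+\gamma]$ is at most $2(\theta-\bar\theta)^2/(1-4\gamma^2)$. The chain rule for mutual information then gives

$$
\sum_{i=1}^L\mathbf E(\theta_i-\bar\theta_i)^2\ge
\frac{1-4\gamma^2}{2}\big[H(J_c)-H(J_c\mid\text{table, bits})\big]. \tag{18}
$$

To estimate the last entropy, denote the bits of the episode by $b^{(i)}$. For each $j\in\Gamma_c$, compare $L^{-1}\sum_i\sigma_{j,i}(b^{(i)}-\frac12)$ with $\gamma/2$. Given $J_c$, the terms are independent and lie in $[-\frac12,\frac12]$. Their mean is $\gamma$ if $j=J_c$ and zero otherwise. By Hoeffding's inequality [20], these comparisons identify $J_c$ with error probability at most $Ke^{-L\gamma^2/2}\le N^{-8}$. Fano's inequality [19], together with $h(v)\le2\sqrt v$, yields

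$$
H(J_c\mid\text{table, bits})\le2N^{-4}+N^{-8}\ln N\le3N^{-4}. \tag{19}
$$

*Summation.* Time $N$ is the $i$th time of an episode of group $c$ with probability $1/P_c$. Given this, another group $c'$ has an overlapping episode with probability at most $2L/P_{c'}$. By inequalities (15), there is no overlap with probability at least $1-\gamma$.

The event $J\le\max\Gamma_c$ is independent of the clocks and of the variables of group $c$. On this event, Eq. (17) gives $f_J=\theta_i$, while $\bar f=\bar\theta_i$. Using Eqs. (15), (16), (18), and (19), we obtain for every rule $F$

$$
\begin{aligned}
\mathbf E[(b_{N+1}-F)^2-(b_{N+1}-f_J)^2]&=\mathbf E(f_J-F)^2\ge\mathbf E(f_J-\bar f)^2\\
&\ge\frac{(1-\gamma)(1-4\gamma^2)}2\sum_c\frac{V_c}{P_c}\big[H(J_c)-3N^{-4}\big]\\
&\ge\frac1{2(1+\varepsilon)}\sum_{j=2}^K\frac{S_j}{n_j}-\frac32N^{-4}.
\end{aligned}
$$

By inequality (13) for $r'$, the last expression exceeds $\sum_jw_jr_j+\frac12N^{-2}-\frac32N^{-4}$. Since $N\ge2$, inequality (14) follows for small $\zeta$. ∎

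## III. Examples of Scenario Spectra

We now evaluate the criterion $R_K\le1$ in several cases and compare it with earlier methods.

*Example 1. A common record.* If all $n_j$ equal $n$, the criterion is Kraft's inequality $\sum_jz_j^n\le1$. Its boundary is $r_j=\ln(1/\pi_j)/(\eta n)$, where $\pi$ is a probability vector. This is the bound obtained by combining Vovk's algorithm with averaging over starting times [8,14,16].

For unequal orders, that method must use the shortest record, and it requires $\sum_jz_j^{n_K}\le1$. Monotonicity of the $p$-norms in $p$ gives $R_j^{n_K}\le R_{j-1}^{n_K}+z_j^{n_K}$, whence

$$
R_K^{n_K}\le\sum_jz_j^{n_K},
$$

with strict inequality when $n_2>n_K$. In that case, Eq. (5) shows that every guarantee of the earlier method can be improved in all components at once.

*Example 2. Arbitrary orders.* The nested root lies between two simple conditions:

$$
\sum_j\frac{n_1}{n_j}z_j^{n_j}\le1\quad\Longrightarrow\quad R_K\le1\quad\Longrightarrow\quad\sum_jz_j^{n_j}\le1 . \tag{20}
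$$

For the first implication, put $v_j=1-R_j^{n_j}$. Bernoulli's inequality gives

$$
v_j=1-(1-v_{j-1})^{n_j/n_{j-1}}-z_j^{n_j}\ge\frac{n_j}{n_{j-1}}v_{j-1}-z_j^{n_j},
$$

so that $v_K/n_K\ge1/n_1-\sum_jz_j^{n_j}/n_j\ge0$. For the second, $R_K\le1$ implies $R_j\le1$ for all $j$. Then $R_{j-1}^{n_j}\ge R_{j-1}^{n_{j-1}}$, and by induction

$$
R_M^{n_M}\ge\sum_{j\le M}z_j^{n_j}\qquad(M\le K). \tag{21}
$$

In particular, for any positive $\pi_j$ with sum at most one, we can guarantee

$$
r_j=\frac1{\eta n_j}\ln\frac{n_1}{n_j\pi_j}. \tag{22}
$$

*Example 3. The full data tower.* Let $K=N$ and $k_j=j$, so that $n_j=N-j+1$. For the value $N=5$ used in Ref. [3], the criterion reads

$$
z_5+\Big\{z_4^2+\big[z_3^3+(z_2^4+z_1^4)^{3/4}\big]^{2/3}\Big\}^{1/2}\le1 .
$$

Here $n_K=1$, so the method of Example 1 gives only $r_j=\ln(1/\pi_j)/\eta$. In contrast, Eq. (22) with $\pi_j=1/[j(j+1)]$ gives $r_j=O(1/N)$ for each fixed $j$. It also gives $r_j\to0$ whenever $(N-j)/\ln N\to\infty$.

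Let $\omega_N$ be the least $\omega$ for which $r_j=\omega/(\eta n_j)$ is admissible. We claim that

$$
\omega_N=\ln N+\ln\ln N-\ln\ln\ln N+o(1). \tag{23}
$$

Write $\omega=\ln N+s$, $q=e^{-\omega}$, and $\mathcal H_N=\sum_{n\le N}1/n$.

Suppose first that $\omega$ is admissible. Fix $\delta\in(0,1)$ and put $M=\lceil\delta N\rceil$. Since $\lambda_l=q/R_l^{n_l}\ge q$, inequality (21) gives

$$
q\mathcal H_{N-M}\le\sum_{l>M}\frac1{n_l}\ln\frac1{1-\lambda_l}
=\ln\frac{R_N}{R_M}\le\frac1{n_M}\ln\frac1{Mq}\le\frac{s+\ln(1/\delta)}{(1-\delta)N}.
$$

Thus $s\to\infty$ and, as $\delta$ is arbitrary, $se^s\ge(1-o(1))\ln N$.

Conversely, let $se^s=(1+\delta)\ln N$. For $j\ge2$, choose $\lambda_j=qe^{sn_j/N}\le1/N$. By convexity, $e^{sn/N}\le1+(n/N)e^s$ for $n\le N$. Hence, for large $N$,

$$
\sum_{l\ge2}\frac1{n_l}\ln\frac1{1-\lambda_l}\le\frac{e^{-s}\mathcal H_N+1}{N-1}\le\frac sN .
$$

Equation (4) now gives $n_j\rho_j\le\omega$ for all $j$, so $\omega$ is admissible. The least admissible $s$ therefore satisfies $se^s\sim\ln N$, which proves Eq. (23).

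By Theorems 1 and 2, $\omega_N$ is the exact optimal constant for the logarithmic loss. The value $\ln N$ suggested by Kraft's inequality is not attainable, even up to an additive constant.

For the quadratic loss, apply Theorem 3 to the scenarios with $j\le N/2$. The last condition in (20) shows that a guarantee $\omega/(2n_j)$ requires $(1+\varepsilon)\omega+2/N\ge\ln\lfloor N/2\rfloor$ for large $N$. So the best guarantee of this form for the squared error is

$$
r_j=\frac{(1+o(1))\ln N}{2(N-j+1)} .
$$

*Example 4. A steady crash.* In Ref. [3], a polynomial with coefficients $a_0,\ldots,a_k$ interpolates $\Phi_k(t)$ at the points $0,\ldots,k$. The first two scenarios, each with its own coefficients, are

$$
f_1^*=a_0e^{2a_1/a_0},\qquad f_2^*=a_0e^{3\tau a_1/a_0},\qquad\text{where }\tau=e^{3\tau a_2/a_1}.
$$

Their multipliers are identically equal to one, so they always receive equal probabilities.

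Take $x_t=2^{-t}$ and measure everything in units of $x_t$. The next value is $1/2$. The coefficients are $(2,-1)$ for $k=1$ and $(4,-5/2,1/2)$ for $k=2$. Hence $f_1^*=2/e$, while $\tau=e^{-3\tau/5}<0.7$ and $f_2^*>4e^{-21/16}>1$. Even after clipping to $[0,1]$, the multiplier-weighted average of these two scenarios has an excess squared error of at least

$$
e^{-2}-(2/e-1/2)^2>0.07
$$

at every step. For the same two scenarios, the forecast (9) with $\lambda_2=1/2$ guarantees $\ln2/[2(N-1)]$ against both, on this and every other series of ratios in $[0,1]$.

The weighted fixed point of Ref. [3], computed from $\Phi_k(t)$, is itself a rule of order $k$. It can be added to the scenarios, and Theorem 1 then bounds the excess loss relative to it as well.

*Example 5. Variance and risk.* Attach to each point forecast $f_j^*$ a positive density $f_j$ with mean $f_j^*$ and variance $s_j^2$, replacing infinite or undefined forecasts by the current value. Under the logarithmic loss, the forecast (9) has mean $\langle f\rangle=\sum_jp_jf_j^*$ and variance

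$$
\sum_jp_j(f_j^*-\langle f\rangle)^2+\sum_jp_js_j^2 .
$$

The first term is the dispersion used in Ref. [3].

In the stationary setting of Theorem 1, suppose that some unknown $f_j$ is the true conditional law given the data base. The expected relative entropy between $f_j$ and $F$ is then at most $\rho_j$. By Pinsker's inequality [19], the probability that $F$ assigns to any next-step event, such as a crash, has mean squared error at most $\rho_j/2$.

*Example 6. Longer prediction times.* Suppose that the joint law of the next $\Delta t$ values of a stationary series is required. Let each scenario act by iterating its one-step density, and measure the expected logarithmic loss per step. The exact criterion is again $R_K\le1$, now with

$$
n_j=N-k_j+\Delta t .
$$

For sufficiency, carry out the construction with $N+\Delta t-1$ in place of $N$. Apply the compression (6) once more, from $n_K$ rules to $\Delta t$ rules. The $i$th of these has order $N+i-1$, so it can serve as the conditional density of $x_{t+i}$ given the data base and $x_{t+1},\ldots,x_{t+i-1}$. By stationarity and inequality (11), the expected loss per step is at most $\mathbf E\Lambda_K$, which was bounded in the proof of Theorem 1.

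For necessity, use the series of Theorem 2 with the new clock periods. Exactly one of the times $k_l,\ldots,N+\Delta t-1$ is a zero of clock $l$. With probability $\Delta t/n_l$ it is one of the forecast times, and then nothing observed before it reveals $B_l$. The entropy computation applies at each of the $\Delta t$ steps and gives $\sum_lS_l/n_l$ per step as $Q\to\infty$.

To conclude, the accuracy with which scenarios can be weighted from a finite data base is governed by one inequality, $R_K\le1$. It is exact for probabilistic forecasts and asymptotically exact for the squared error, and the probabilities (9) attain it on every time series. These results compare the average forecast with its scenarios. Whether any of the scenarios describes a given market well is an empirical question that we have not examined.

## References

[1] J. M. Bates and C. W. J. Granger, Oper. Res. Q. **20**, 451 (1969).

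[2] S. Gluzman and V. I. Yukalov, *Fixed points in self-similar analysis of time series*, arXiv:cond-mat/9803059.

[3] V. I. Yukalov and S. Gluzman, *Weighted fixed points in self-similar analysis of time series*, arXiv:cond-mat/9907422.

[4] J. V. Andersen, S. Gluzman, and D. Sornette, *Fundamental framework for technical analysis*, arXiv:cond-mat/9910047.

[5] V. I. Yukalov, *Self-similar extrapolation of asymptotic series and forecasting for time series*, arXiv:cond-mat/0103378.

[6] V. I. Yukalov, *Self-similar approach to market analysis*, arXiv:cond-mat/0110285.

[7] V. I. Yukalov, *Interplay between approximation theory and renormalization group*, arXiv:2105.12176.

[8] V. Vovk, *Aggregating strategies*, Proc. COLT (1990).

[9] V. Vovk, *Competitive on-line statistics*, Int. Stat. Rev. **69**, 213 (2001).

[10] N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games* (Cambridge University Press, 2006).

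[11] W. M. Koolen, *The Pareto regret frontier*, Proc. NIPS (2013), p. 863.

[12] J. Mourtada and O.-A. Maillard, *Efficient tracking of a growing number of experts*, arXiv:1708.09811.

[13] Y. Yang and A. Barron, Ann. Statist. **27**, 1564 (1999).

[14] Y. Han, S. Jana, and Y. Wu, *Optimal prediction of Markov chains with and without spectral gap*, IEEE Trans. Inf. Theory **69**, no. 6 (2023).

[15] Y. Han, T. Jiang, and Y. Wu, *Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes*, Proc. COLT (2024), arXiv:2404.15454.

[16] J. Schneider and K. Vodrahalli, *Online learning with bounded recall*, Proc. ICML (2024), arXiv:2205.14519.

[17] F. M. J. Willems, Y. M. Shtarkov, and T. J. Tjalkens, IEEE Trans. Inf. Theory **41**, 653 (1995).

[18] V. Sharan, S. Kakade, P. Liang, and G. Valiant, *Prediction with a short memory*, Proc. STOC (2018).

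[19] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).

[20] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
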